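\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Jm}{J^{\mathfrak{m}}}
\newcommand{\Lm}{\mathbb{L}^{\mathfrak{m}}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\mon}{\mathrm{mon}}
\DeclareMathOperator{\per}{per}
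\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MT}{MT}

\title{\textbf{The motivic Galois group of one-loop Feynman amplitudes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula for the coaction on motivic Feynman amplitudes gives an upper bound for the Galois group which acts on them. We determine this group at one loop. For any number of external momenta and internal masses, in any even dimension $d\geq4$, we treat all one-loop master integrals together, with every ordering of the legs and with repeated or vanishing masses. We find all algebraic relations between the de Rham periods in their coactions. They are generated by linear ones: an angle sum for each massless edge, and shuffle relations at infinity. In particular the amplitudes are algebraically independent, and the unipotent Galois group of the box graph is the Heisenberg group of dimension 13. We then drop the assumption of generic kinematics. On every Euclidean family, and at every algebraic Euclidean point, the algebraic relations between normalized motivic one-loop amplitudes follow from linear ones. This fails for light-like momenta.
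\end{abstract}

\section*{Introduction}
\subsection*{Context}

This paper is about the integrals
\begin{equation}\label{integral}
I_G=\int_{\sigma_G}\frac{\Psi_G^{\,N-2n}}{\Xi_G^{\,N-n}}\,\Omega_G,\qquad n=\lceil N/2\rceil .
\end{equation}
Here $G$ is a cycle graph with $N$ edges, $\Psi_G$ and $\Xi_G$ are its Symanzik polynomials, $\Omega_G$ is the standard projective volume form and $\sigma_G$ is the real coordinate simplex. Up to a gamma factor, $I_G$ is the Feynman integral of $G$ in $2n$ dimensions. Those with $N\leq d$ are the master integrals at one loop in an even dimension $d$. Brown \cite{Br} lifted Feynman integrals to families of motivic periods, and defined the cosmic Galois group by its action on the periods of all graphs with a given supply of momenta and masses.

Building on Bloch and Kreimer \cite{BK}, Tapu\v{s}kovi\'c \cite[Theorem 1]{T} computed the coaction on the box graph with generic non-vanishing kinematics. Its middle term pairs six bubble graphs with six de Rham logarithms. Mounoud \cite{Mo} has extended this to any number of edges, again for generic non-vanishing kinematics, in terms of quotient and cut graphs. The underlying geometry is that $I_G$ is, up to a prefactor, the volume of a hyperbolic simplex \cite{DD,Sc}. Goncharov \cite{Go} identified the coproduct of the motive of such a simplex with its Dehn invariant. The resulting iterated integrals and their alphabets are studied in \cite{Ao,SV,DHPT}. For coactions in dimensional regularization see \cite{ABDG,Cl}.

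A coaction formula writes down the matrices by which the Galois group acts. It does not say which matrices of that shape occur, or equivalently which relations hold between the de Rham periods in it. This is the question answered here. As in the definition of the cosmic Galois group, we consider all graphs at once. This matters, since different graphs turn out to satisfy common relations.

\subsection*{Contents}

Fix an even $d\geq4$, momenta $q_1,\dots,q_F$ in $d$ dimensions with sum zero, and masses $m_1,\dots,m_M$, where $F\geq2$ and $M\geq0$. Let $\cG$ be the set of isomorphism classes of cycle graphs with $1\leq N\leq d$ edges, decorated as follows. The $F$ labelled legs are distributed among the vertices, each vertex receiving at least one. Each edge has a mass in $\{0,m_1,\dots,m_M\}$, with repetitions allowed. Let $v_G$ be the number of massless edges. If $d\geq F$, the bound on $N$ is no restriction.

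The first section recalls families of mixed Tate periods and defines the normalized amplitude $J_G$. It is $I_G$ times an algebraic prefactor, except that the divergent tadpoles and bubbles are replaced by explicit logarithms. As in \cite{T}, we adjoin to the base the square roots which occur in the prefactors. The second section studies the graph motives and the motivic lifts $\Jm_G$.

Let $E=E_G$ be the set of edges. Put $\hE=E$ if $N$ is even and $\hE=E\cup\{\infty\}$ if $N$ is odd, so that $|\hE|=2n$. For $I\subset\hE$ of even cardinality, let $G_I$ be obtained by contracting the edges not in $I$, and put $J_{G_\emptyset}=1$. If $\infty\in I$, then removing the edges in $I$ cuts the cycle into an odd number $r$ of arcs. Orient the cycle in either way and identify each vertex with its set of legs. The arcs then become words $w_1,\dots,w_r$. The third section proves our main result, in which we set $\mathbb L^{\mathfrak{dr}}=1$.

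\begin{thm}\label{main}
Let the momenta and the masses $m_1,\dots,m_M$ be generic.
\begin{enumerate}[(i)]
\item There are de Rham periods $c_I(G)$, with $c_{\hE}(G)=1$ and with the explicit symbols \eqref{symbol}, such that for all $G\in\cG$
\begin{equation}\label{coaction}
\Delta\Jm_G=\sum_{I\subset\hE,\ |I|\ \mathrm{even}}\Jm_{G_I}\otimes c_I(G).
\end{equation}
\item The ideal of all polynomial relations between the $c_I(G)$, for $G\in\cG$ and $I\neq\hE$, is generated by the following linear relations.
\begin{itemize}
\item[\rm(R0)] $c_\emptyset(G)=0$ if $G$ is the massless tadpole.
\item[\rm(R1)] $\sum_{a\in\hE\setminus\{e\}}c_{\{e,a\}}(G)=0$ if $N\geq3$ and $e$ is a massless edge.
\item[\rm(R2)] If $\infty\in I$, then $c_I(G)=c(w_1,\dots,w_r)$ depends only on the set of words. Moreover $\sum_w c(w,w_2,\dots,w_r)=0$ when $w$ runs over the shuffles of two non-empty words.
\end{itemize}
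The Galois group of the amplitudes $\Jm_G$, $G\in\cG$, is therefore $U\rtimes\mathbb G_m$, where $U$ consists of \emph{all} substitutions $\Jm_G\mapsto\Jm_G+\sum_{I\neq\hE}u_I(G)\Jm_{G_I}$ whose coefficients satisfy {\rm(R0)--(R2)}.
\item The monodromy group is Zariski dense in $U$. If $S(F,N)$ is the number of partitions of $F$ legs into $N$ blocks, then
\begin{align*}
\dim U={}&M+(2^{F-1}-1)\binom{M+2}{2}+\sum_{\substack{G\in\cG\\ N\geq4\ \mathrm{even}}}\left(2^{N-1}-1-v_G\right)\\
&+\sum_{\substack{G\in\cG\\ N\geq3\ \mathrm{odd}}}\left(2^{N-1}-v_G\right)+\sum_{\substack{3\leq N\leq d\\ N\ \mathrm{odd}}}S(F,N)\left(\frac{N!}{2}-1\right).
\end{align*}
\end{enumerate}
\end{thm}

For non-vanishing masses, part (i) is a version of the formulas in \cite{Go,T,Mo}. The relations have classical sources: (R1) is the angle sum of a Euclidean simplex, used for ideal vertices in \cite{Go}, and (R2) reflects the additivity of solid angles. The new assertion is that there are no other relations, linear or not.

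\begin{cor}\label{cor}
\begin{enumerate}[(a)]
\item The functions $J_G$, for $G\in\cG$ other than the massless tadpole, are algebraically independent over $\Cc(q,m)$.
\item Let $N$ be even and $v_G=0$. The unipotent Galois group of $\Jm_G$ consists of all matrices $(u_{I,K})$, indexed by even subsets of $E$, with $u_{I,I}=1$ and $u_{I,K}=0$ unless $I\subset K$. Its dimension is $(3^N+3)/4-2^{N-1}$. For the box it is the Heisenberg group of dimension $13$.
\item For $G$ as in (b) with $N\geq4$, the function $J_G$ is not a polynomial in multiple polylogarithms of depth less than $\lfloor N/4\rfloor$, with algebraic functions as arguments and coefficients.
\item On a general line over $\overline\Q$ in the space of momenta and masses, the Galois group of the specialized amplitudes is still $U\rtimes\mathbb G_m$ at every algebraic point of sufficiently large height.
\end{enumerate}
\end{cor}

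The bound in (c) is sharp, by Rudenko's theorems on orthoschemes and on depth \cite{Ru}; see also \cite{RSVV}.

In the fourth section we turn to special kinematics. There the de Rham periods can satisfy many more relations, but the amplitudes themselves acquire only linear ones. The simplex $\Sigma_G$ in the next statement is defined in \S\ref{simplices}.

\begin{thm}\label{special}
Let $S$ be a smooth connected variety over $\overline\Q\cap\R$, possibly a point, and let $z_0\in S(\R)$. Let $G_1,\dots,G_r$ be one-loop graphs whose masses and Euclidean momenta are regular functions on $S$. Suppose that each mass is identically zero or positive at $z_0$, and that the simplices $\Sigma_{G_j}$ are non-degenerate at $z_0$.
\begin{enumerate}[(i)]
\item If the $\Jm_{G_j}$ are linearly independent over $\Q$, then the Galois group realizes every translation $\Jm_{G_j}\mapsto\Jm_{G_j}+t_j$, and the $\Jm_{G_j}$ are algebraically independent.
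\item If no non-trivial rational linear combination of the functions $J_{G_j}$ is constant, then these functions are algebraically independent over $\Cc(S)$.
\item Let $S$ be a point and $G$ a box with non-vanishing masses. The unipotent Galois group of its motive $mot'_G$ has dimension $1+a+b$. Here $a$ and $b$ are the $\Q$-ranks of the edge lengths of $\Sigma_G$ in $\R$ and of its dihedral angles in $\R/\pi\Q$.
\end{enumerate}
\end{thm}

Goncharov \cite{Go} predicted that algebraically dependent volumes of odd-dimensional hyperbolic manifolds are linearly dependent. Part (i) is a motivic statement of this kind for simplices, whose Dehn invariants need not vanish.

\section{Technical background}
\subsection{Families of mixed Tate periods}

Let $S$ be a smooth connected variety over $\overline\Q\subset\Cc$, with a base point $z_0\in S(\Cc)$. Let $\MT(S)$ be the Tannakian category of admissible variations of mixed Hodge structure on $S(\Cc)$ whose weight-graded pieces are sums of constant variations $\Q(-k)$. It has the graded fiber functor
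\[
\omega=\bigoplus_k\omega_k,\qquad\omega_k(V)=\Hom(\Q(-k),\gr^W_{2k}V).
\]
The Hodge filtration splits the weight filtration and identifies the de Rham bundle with $\omega(V)\otimes\mathcal O_S$. Hence a mixed Tate object of the category of realizations used in \cite{Br,T} has the same Tannaka group as its underlying variation.

Write $\cU\rtimes\mathbb G_m$ for the Tannaka group of $\MT(S)$, and $\cA=\bigoplus_k\cA_k$ for the Hopf algebra of functions on the pro-unipotent group $\cU$. The ring of motivic periods is $\cP=\bigoplus_k\cP_k$, where $\cP_k$ is spanned by the matrix coefficients $[V,\sigma,w]$ with $\sigma\in V_{z_0}^\vee$ and $w\in\omega_k(V)$. It has a period homomorphism $\per$ to holomorphic germs at $z_0$, and a coaction $\Delta:\cP\to\cP\otimes\cA$. This is the coaction of \cite{T} with $\mathbb L^{\mathfrak{dr}}=1$; the grading restores the powers of $\mathbb L^{\mathfrak{dr}}$. Let $\Delta_j$ be its component in $\cP\otimes\cA_j$. The maximal iteration of the coproduct is the \emph{symbol}
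\[
\sym:\cA_k\to\cA_1^{\otimes k},
\]
a homomorphism to the shuffle algebra. An object, or an element of $\cA$, is \emph{constant} if it is pulled back from a point. We use three standard facts. For the first two see \cite{BD}.

\begin{itemize}
\item[(H1)] The $\cU$-invariants in $\cP_k$ are the rational multiples of $(\Lm)^k$, where $\per\Lm=2\pi i$.
\item[(H2)] We have $\cA_1=\mathcal O(S_\Cc)^\times\otimes\Q$, where a unit $g$ corresponds to $\log^{\mathfrak{dr}}g$. We write this group additively. If $\Delta_1\xi=\sum\xi_j\otimes g_j$, then $d\per\xi=\sum\per(\xi_j)\,d\log g_j$. For $k\geq2$ the primitive elements of $\cA_k$ are constant, by Griffiths transversality.
\item[(H3)] Let $\cU^\mon$ be the normal subgroup of $\cU$ which acts trivially on constant objects. Let $\Pi(z):\omega(V)\otimes\Cc\to V_{z_0}\otimes\Cc$ be the period matrix of an object $V$. Then $\Pi(z)$ identifies the image of $\cU^\mon$ with the Zariski closure of the monodromy group. This is the theorem of the fixed part together with Andr\'e's normality theorem \cite[Theorem 1]{An}.
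\end{itemize}

It follows from (H3) that
\begin{equation}\label{closure}
\text{the Zariski closure over $\Cc$ of the graph of $\Pi$ is }S\times\Pi(z_0)\,\cU^\mon .
\end{equation}
Indeed, the closure is stable under analytic continuation, so it contains $\{z\}\times\Pi(z)\cU^\mon$. This coset is determined by the periods of constant objects, so it does not depend on $z$.

\begin{lemma}\label{chen}
Let $g_j\in\cA_1$ be linearly independent modulo constants, and let $\xi_j\in\cP$. If $\sum\per(\xi_j)\,d\log g_j=0$, then $\per\xi_j=0$ for all $j$.
\end{lemma}
\begin{proof}
The hypothesis is an algebraic condition on the graph of a period matrix. By \eqref{closure} it remains true when the functions $\per\xi_j$ are replaced by their values at any one point. The forms $d\log g_j$ are linearly independent over $\Cc$, as their residues on a compactification show.
\end{proof}

\subsection{Feynman integrals and hyperbolic simplices}\label{simplices}

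Number the edges of $G$ cyclically. Let $A_j$ be the set of legs at the vertex between the edges $j-1$ and $j$, and let $\lambda_G=\{A_1,\dots,A_N\}$ be the resulting partition. Put
\[
q_A=\sum_{a\in A}q_a,\qquad x_j=q_{A_1}+\dots+q_{A_j},\qquad t_{jk}=(x_j-x_k)^2,
\]
and let $\mu_j$ be the squared mass of the edge $j$. Define a symmetric matrix $Y$, indexed by $E\cup\{\infty\}$, by
\[
Y_{jk}=\tfrac12(\mu_j+\mu_k+t_{jk}),\qquad Y_{j\infty}=\tfrac12,\qquad Y_{\infty\infty}=0,
\]
and write $Y_I$ for its principal submatrices. Then $\Psi_G=\sum\alpha_j$ and $\Xi_G=\sum_{j,k\in E}Y_{jk}\alpha_j\alpha_k$. Let $\gamma_\lambda$ be the Gram determinant of all but one of the vectors $q_A$, $A\in\lambda$. On $\Psi_G=0$ we have $\Xi_G=-(\sum\alpha_jx_j)^2$, so $\det Y_{E\cup\{\infty\}}=(-1)^N\gamma_{\lambda_G}/4$. Put
\[
\delta_G=(-1)^n\det Y_{\hE},\qquad\delta_{G_\emptyset}=1 .
\]

For real momenta and positive $m_k$, the matrix $Y$ is the Lorentzian Gram matrix of vectors representing the points $(x_j,\sqrt{\mu_j})$ and $\infty$ in the upper half-space model of hyperbolic space. Let $\Sigma_G$ be the $(2n-1)$-simplex whose vertices are the points indexed by $\hE$. Its ideal vertices are $\infty$ and the massless edges. Its faces of odd dimension are the $\Sigma_{G_I}$. If it is non-degenerate, then
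\begin{equation}\label{sign}
\operatorname{sign}\delta_{G_I}=(-1)^{k-1}\qquad\text{for }|I|=2k>0 .
\end{equation}
The integral \eqref{integral} converges if $N\geq3$, and for a \emph{massive bubble}, meaning $N=2$ and $v_G=0$. In these cases
\[
\Vol\Sigma_G=|\delta_G|^{1/2}I_G\quad(N\text{ even}),\qquad\Vol\Sigma_G=\frac{|\delta_G|^{1/2}}{n-1}I_G\quad(N\text{ odd}).
\]
The first formula is the volume in the projective model. For the second, integrate $dx\,dh/h^{2n-1}$ over the region given by $x=\sum\alpha_jx_j$, $\alpha_j\geq0$, $\Psi_G=1$ and $h^2\geq\Xi_G$. We define
\[
J_G=2(-4i)^{n-1}(n-1)!\,\Vol\Sigma_G .
\]
When $\Sigma_G$ is a geodesic with an ideal end, represented by the null vector $y$, we use its signed length up to the horosphere $2\langle y,\cdot\rangle=1$. This gives
\begin{equation}\label{logs}
J_G=0,\qquad-\log m^2,\qquad\log\big((q_A^2)^2\big),\qquad\log\frac{(q_A^2+m^2)^2}{m^2}
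\end{equation}
for the tadpoles of mass $0$ and $m$, and the bubbles of masses $(0,0)$ and $(0,m)$, respectively.

Let $K=\hE\setminus\{a,b\}$. For $n\geq2$ define the \emph{letter} $f_K(G)=e^{2i\theta}$, where $\theta$ is the dihedral angle of $\Sigma_G$ along the face $K$. For $n=1$ put $f_\emptyset(G)=\exp J_G$. Schl\"afli's formula states that $d\Vol\Sigma_G=-\frac1{2n-2}\sum_K\Vol(\Sigma_{G_K})\,d\theta_K$ for $n\geq2$. It holds with ideal vertices, provided edges are truncated by horospheres when $n=2$ \cite{Mi}. In our normalization it reads
\begin{equation}\label{schlafli}
dJ_G=\sum_{|\hE\setminus K|=2}J_{G_K}\,d\log f_K(G).
\end{equation}
Let $Z=Y_{\hE}^{-1}$ and $\rho^2=Z_{ab}^2-Z_{aa}Z_{bb}$. Jacobi's identity for minors gives $\rho^2=\delta_{G_K}/\delta_G$. Since $\cos^2\theta=Z_{ab}^2/(Z_{aa}Z_{bb})$, the letter $f=f_K(G)$ satisfies
\begin{equation}\label{letter}
f^{\pm1}=\frac{Z_{ab}+\rho}{Z_{ab}-\rho},\qquad f+f^{-1}=2-\frac{4\det Y_{\hE}\,\det Y_K}{\det Y_{K\cup\{a\}}\,\det Y_{K\cup\{b\}}}.
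\end{equation}
The same formulas hold for a massive bubble.

Until the end of Section 3 the base is as follows. Let $S_0$ be the open subset of the affine space of $(q_1,\dots,q_{F-1},m_1,\dots,m_M)$ on which the $m_k$, and all principal minors of size at least two of all the matrices $Y$, are non-zero. Let $S\to S_0$ be the connected cover obtained by adjoining all $\sqrt{\delta_G}$, and let $z_0$ lie above a real point with positive masses. Using components of momenta in place of scalar products is a dominant base change, which does not alter the Tannaka group of a mixed Tate variation.

Let $\Gamma$ be the group of the cover, and $\chi_G$ its character on $\sqrt{\delta_G}$. By \eqref{logs} and \eqref{letter}, $f_K(G)$ is an element of $\cA_1$ in the eigenspace of $\chi_G\chi_{G_K}$. Finally, for $|I|=2k$ define $s_I(G)\in\cA_1^{\otimes(n-k)}$ by
\begin{equation}\label{symbol}
s_{\hE}(G)=1,\qquad s_I(G)=\sum_{K\supset I,\ |\hE\setminus K|=2}s_I(G_K)\otimes f_K(G).
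\end{equation}
Note that if $G_I$ has at least two edges, then $I$ is determined by $G$ and the partition $\lambda_{G_I}$.

\section{Motives of one-loop graphs and their characters}
\subsection{Discriminants}

For odd $N$ the character $\chi_G$ depends only on $\lambda=\lambda_G$, and we denote it by $\chi_\lambda$. It is trivial for tadpoles. So is $\chi_G$ for bubbles with a massless edge.

\begin{lemma}\label{primes}
\begin{enumerate}[(a)]
\item Let $G\in\cG$ have $N\geq3$, and exclude the case $N=v_G=3$. Then $\det Y_{E_G}$ has a prime factor $p_G\in\Cc[q,m]$ which divides no $\gamma_\lambda$ with $|\lambda|\leq d$, and no $\det Y_{E_{G'}}$ with $G'\in\cG$, $G'\neq G$.
\item The following characters are multiplicatively independent over $\mathbb Z/2$: the $\chi_G$ of the massive bubbles, the $\chi_G$ for even $N\geq4$, and the $\chi_\lambda$ for odd $|\lambda|\geq3$.
\end{enumerate}
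\end{lemma}
\begin{proof}
\emph{Factorization.} A graph in $\cG$ involves $N-1<d$ independent vectors. Their $SO(d)$-invariants form the polynomial ring in the $t_{jk}$. As $SO(d)$ is connected and has no characters, the factors of an invariant polynomial are invariant. So we may factor in $\Cc[t,m]$. The $\gamma_\lambda$ with $|\lambda|\geq2$ are generic symmetric determinants, hence prime.

Let $T=(t_{jk})$, a generic symmetric matrix with zero diagonal. The part of $\det(2Y_E)$ of highest degree in $t$ is $D_N=\det T$, which is non-zero for $N\geq2$. In particular $\det Y_E$ has no factor depending only on the masses. For $N\geq4$, the polynomial $D_N$ is a quadratic form of rank $N-1\geq3$ in the last row of $T$. The coefficient of $t_{jN}^2$ is non-zero and involves no variable with index $j$, so the coefficients of this form have no common factor. Hence $D_N$ is irreducible, and so is $p_G:=\det Y_E$.

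For $N=3$ we have
\[
\det Y_E=\mu_1\mu_2\mu_3+2Y_{12}Y_{13}Y_{23}-\mu_1Y_{23}^2-\mu_2Y_{13}^2-\mu_3Y_{12}^2 .
\]
If this is reducible, then it vanishes when some $Y_{jk}$, $j\neq k$, is set equal to a function of the masses. That is impossible if two of the $\mu_j$ are non-zero, and in this case we put $p_G=\det Y_E$. If $\mu_1=\mu_2=0\neq\mu_3$, then $4\det Y_E=t_{12}\,p_G$ with the prime
\[
p_G=(t_{13}+\mu_3)(t_{23}+\mu_3)-\mu_3t_{12},
\]
from which one reads off $G$. The determinants of the remaining triangles, of bubbles and of tadpoles are products of factors of degree at most one in $t$.

\emph{The leading term determines the cycle.} Let $B$ be a non-empty proper set of legs. We claim that $D_N$ vanishes identically on $q_B=0$ if and only if $B$ is a union of cyclically consecutive blocks. If $B$ is not a union of blocks, the $x_j$ remain unconstrained and $D_N\neq0$. Otherwise $q_B=0$ reads $\sum\epsilon_jx_j=0$, where $\epsilon_j\in\{0,\pm1\}$ and $\sum\epsilon_j=0$, with two non-zero $\epsilon_j$ for each arc of $B$. Choose $l$ with $\epsilon_l\neq0$, and replace the $l$th row and column of $T$ by the combination with coefficients $\epsilon_j$. This shows that $D_N$ is a non-zero constant times
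\[
\Big(\sum\epsilon_jx_j^2\Big)^2\cdot\big(\text{Gram determinant of the simplex with vertices }x_j,\ j\neq l\big).
\]
The second factor is non-zero. The form $\sum\epsilon_jX_j^2$ vanishes on the hyperplane $\sum\epsilon_jX_j=0$ exactly when it has rank two, which proves the claim.

Thus $D_N\in\Cc[q]$ determines $\lambda_G$ and its cyclic order up to reversal. By contrast, $\gamma_\lambda$ vanishes on $q_B=0$ exactly when $B$ is a union of blocks of $\lambda$. So the $\gamma_\lambda$ are pairwise non-proportional, and none is proportional to $p_G$ when $N\geq4$. The same is true for $N=3$, because then $p_G$ involves a mass.

\emph{The next term determines the masses.} Let $\mathbf 1=(1,\dots,1)^t$. The part of $\det(2Y_E)$ linear in the vector $\mu$ is $2\det T\cdot\mu^tT^{-1}\mathbf1$. For $N\geq3$, the row sums of a symmetric matrix with zero diagonal are arbitrary. Hence $T\mapsto T^{-1}\mathbf1$ is a submersion at the point where all $t_{jk}=1$, $j\neq k$. Its image spans $\Cc^N$, so $\mu$ is determined. This proves (a).

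For a bubble with non-zero masses $m,m'$, we have $4\delta_G=(q_A^2+(m+m')^2)(q_A^2+(m-m')^2)$, and the first factor determines $G$. So each discriminant listed in (b) has a simple prime factor which divides none of the others. This proves (b).
\end{proof}

\subsection{Weight-graded pieces}

Let $N\geq3$. We recall the graph motives from \cite{Br,T}. Blow up in $\Pp^{N-1}$ the coordinate point of each massless edge, and let $D$ be the total transform of the coordinate hyperplanes. Remove the strict transforms of $Q=\{\Xi_G=0\}$ and $L=\{\Psi_G=0\}$. The cohomology in degree $N-1$ of what remains, relative to $D$, is $mot_G$. If only $Q$ is removed one obtains $mot'_G$. The non-vanishing of the minors ensures that all these divisors have normal crossings relative to $S_0$.

Put $V_G=mot'_G$ for even $N$ and $V_G=mot_G$ for odd $N$. For $N\leq2$, let $V_G$ be the Kummer variation of $f_\emptyset(G)$ and put $\Jm_G=\log^{\mathfrak m}f_\emptyset(G)$, with the branch which is real at $z_0$.

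\begin{lemma}\label{graded}
Let $N\geq3$. Over $S_0$, the object $\gr^WV_G$ is a sum of copies of $\Q(0)$, $\Q(-1)$ and $\chi_{G_I}(-|I|/2)$, for even subsets $I\subset\hE$. Over $S$, the integrand of $J_G$ defines an element $w_G\in\omega_n(V_G)$.
\end{lemma}
\begin{proof}
Consider the spectral sequence of relative cohomology. Its first page consists of the cohomology of the intersections of components of $D$, with the polar locus removed. The strict transform of $Q$ meets each exceptional divisor in a hyperplane in general position. So the strata inside exceptional divisors are affine spaces.

Any other stratum of positive dimension comes from a coordinate subspace $\Pp_I$, with $I\subset E$ and $|I|\geq2$. Call it $X_I$. It is the union of $\Pp_I\setminus Q$, or $\Pp_I\setminus(Q\cup L)$, and of disjoint affine spaces of codimension one. By the Gysin sequence the latter contribute only copies of $\Q(-1)$.

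The complement of a smooth quadric in $\Pp^{l-1}$ has no reduced rational cohomology if $l$ is odd. If $l=2k$, its reduced cohomology is $\chi(-k)$ in degree $l-1$, where $\chi$ is the character of $\sqrt{(-1)^k\det}$, which exchanges the two rulings (compare \cite[Lemma 1]{T}). Thus $\Pp_I\setminus Q$ contributes $\chi_{G_I}(-|I|/2)$ for even $|I|$. Removing $L$ contributes $H^\bullet((\Pp_I\cap L)\setminus Q)(-1)$. This consists of $\Q(-1)$ and, for odd $|I|$, the piece indexed by $I\cup\{\infty\}$. The first assertion follows. We also see that $\gr^W_{2n}V_G$ injects into $H^{N-1}(\Pp^{N-1}\setminus Q)$ for even $N$, and by the residue into $H^{N-2}(L\setminus Q)(-1)$ for odd $N$.

Along an exceptional divisor the integrand has order $(N-2)-(N-n)\geq0$. It has a pole of order $N-n$ along $Q$, and at most a simple pole along $L$. For a normal crossing divisor, the filtration by order of poles induces the Hodge filtration \cite[3.1.11]{De}. Applying this on each stratum, we find that the class of the integrand lies in $F^{(N-1)-(N-n-1)}=F^n$. So it lies in $\omega_n(V_G)\otimes\mathcal O_S$.

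It remains to check rationality in $\gr^W_{2n}$. For a non-degenerate quadratic form $\Phi$ in $2k$ variables, the periods of $\sqrt{(-1)^k\det\Phi}\;\Phi^{-k}\Omega$ on closed cycles lie in $(2\pi i)^k\Q$, as one sees by diagonalizing $\Phi$ and integrating over $\Pp^{2k-1}(\R)$. Apply this to $\Xi_G$, or to its restriction to $L$. By \eqref{sign}, the prefactor in $J_G$ is a rational multiple of $\sqrt{\delta_G}$, as required.
\end{proof}

We set $\Jm_G=[V_G,\sigma_G,w_G]\in\cP_n$. This is Brown's motivic amplitude multiplied by the prefactor.

\subsection{Injectivity of the symbol and of the period map}

Let $\cB_k\subset\cA_k$ and $\cR_k\subset\cP_k$ be the linear spans of the matrix coefficients of the $V_G$, $G\in\cG$. Then $\cB=\bigoplus\cB_k$ is a subcoalgebra and $\Delta\cR\subset\cR\otimes\cB$. The group $\Gamma$ acts on $\cA$ by pull-back and fixes the constants. Let $\cA_1'$ be the sum of its non-trivial eigenspaces in $\cA_1$.

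\begin{prop}\label{rigid}
The symbol is injective on $\cB$. For every $k$, the map $\per$ is injective on $\cR_k$, and the map $\xi\otimes g\mapsto\per(\xi)\,d\log g$ is injective on $\cR_k\otimes\cA'_1$.
\end{prop}
\begin{proof}
Let $l\geq2$ and $j<l$. By Lemmas \ref{primes}(b) and \ref{graded}, the representations $\omega_l(V_G)$ and $\omega_j(V_G)$ of $\Gamma$ have no character in common. So the matrix coefficients between them lie in sums of non-trivial eigenspaces. For $k\geq2$ it follows that $\cB_k$ has no non-zero invariants, and that $\Delta_1\cR_k\subset\cR_{k-1}\otimes\cA'_1$.

Suppose that $\beta\in\cB_k$ has zero symbol, with $k\geq2$. By induction on $k$, its reduced coproduct vanishes. By (H2) it is constant, hence $\Gamma$-invariant, hence zero.

For each $k$, the last assertion follows from the injectivity of $\per$ on $\cR_k$ and Lemma \ref{chen}. We prove that injectivity by induction, starting from $\cR_0=\Q$. Let $\xi\in\cR_k$ have period zero. By (H1) it suffices to show that $\xi$ is $\cU$-invariant. If $k=1$, then $\Delta_1\xi=1\otimes g$ with $\per\xi\equiv\log g$ modulo $2\pi i\Q$, so $g=0$ in $\cA_1$. If $k\geq2$, then $\Delta_1\xi=0$ by (H2) and the induction hypothesis. Coassociativity gives $(1\otimes\sym)\Delta_j\xi=0$ for all $j\geq1$, and therefore $\Delta_j\xi=0$.
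\end{proof}

\section{Generic kinematics: proof of Theorem \ref{main}}
\subsection{Relations between the letters}

Let $\cL_n\subset\cA_1$ be the span of the letters $f_K(G)$ with $|\hE_G|=2n$. Call $f_K(G)$ \emph{vertical} if $\infty\in K$, and let $\cL_n^\infty\subset\cL_n$ be the span of the vertical letters. The three dihedral angles at an ideal vertex of a tetrahedron add up to $\pi$. Hence, for $n=2$ and a massless edge $e$, we have in $\cA_1$
\begin{equation}\label{anglesum}
\sum_{a\in\hE\setminus\{e\}}f_{\{e,a\}}(G)=0 .
\end{equation}

\begin{lemma}\label{letters}
\begin{enumerate}[(a)]
\item The sum of the constants and the spaces $\cL_n$ is direct. The letters of the bubbles and of the massive tadpoles form a basis of $\cL_1$.
\item For $n\geq3$ the non-vertical letters are linearly independent in $\cL_n/\cL_n^\infty$. For $n=2$ all their linear relations in this quotient follow from \eqref{anglesum}.
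\end{enumerate}
\end{lemma}
\begin{proof}
We may consider each eigenspace of $\Gamma$ separately. For $n\geq2$, Lemma \ref{primes}(b) shows that $\chi_G\chi_{G_K}$ is non-trivial and determines $n$, $\chi_G$ and $\chi_{G_K}$. It does not occur in $\cL_1$. The letters of the massive bubbles are non-constant and have distinct non-trivial characters. The non-zero logarithms in \eqref{logs} are independent modulo constants. This proves (a).

If $N\geq6$ is even, then the character determines $G$ and $K$, so we need only $f_K(G)\neq0$ in $\cA_1$. By \eqref{letter} and Lemma \ref{primes}(a), $f+f^{-1}$ has a pole along $\det Y_{K\cup\{a\}}=0$. So $f$ is not constant.

If $N=4$, then the character determines $G$. The six entries $Y_{jk}$, $j<k$, vary freely, and two such matrices give isometric labelled tetrahedra only if they differ by a rescaling of the $v_G$ null vectors. So $\Sigma_G$ runs through a family of isometry classes of dimension $6-v_G$. A tetrahedron is determined by its dihedral angles. The six letters therefore satisfy at most $v_G$ independent relations, and \eqref{anglesum} provides that many.

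Let $N$ be odd. For $N\geq5$, the non-vertical letters of a fixed $G$ have distinct characters. The same holds for $N=3$ once $v_G$ of the three letters have been eliminated by \eqref{anglesum}. Indeed, for $v_G=0,1,2,3$, the number of letters for which $G_K$ is a massive bubble is $3,1,0,0$, and the number of remaining letters with character $\chi_{\lambda_G}$ is $0,1,1,0$.

So each $G$ contributes at most one letter to a given eigenspace. Extend the $p_G$-adic valuation to $\Cc(S)$. A function $f$ has non-zero valuation exactly when $f+f^{-1}$ has a pole. By \eqref{letter} and Lemma \ref{primes}(a), the valuation is non-zero on the letter of $G$. It vanishes on the vertical letters and on the letters of all other graphs with an odd number of edges. This proves the independence.
\end{proof}

Vertical letters are shared between graphs, and to describe them we need some notation. Let $\lambda$ be a partition which refines $\lambda'$. An \emph{ordering} of $\lambda$ over $\lambda'$ is a total order on the blocks of $\lambda$ inside each block of $\lambda'$. Let $\Ass(\lambda,\lambda')$ be the $\Q$-vector space with the orderings as basis. It is a tensor product, over the blocks of $\lambda'$, of spaces of multilinear non-commutative polynomials. Let $\Lie(\lambda,\lambda')$ be the tensor product of the subspaces of Lie polynomials. Substitution of words defines a composition
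\[
\Ass(\lambda'',\lambda')\otimes\Ass(\lambda,\lambda'')\to\Ass(\lambda,\lambda'),
\]
which preserves the Lie subspaces. The words attached to a pair $(G,I)$ with $\infty\in I$ form an ordering of $\lambda_G$ over $\lambda_{G_I}$. Every ordering with $|\lambda|\leq d$ and $|\lambda|,|\lambda'|$ odd arises in this way.

\begin{lemma}\label{vertical}
A vertical letter depends only on the corresponding ordering $w$ of $\lambda$ over $\lambda'$, where $|\lambda|=|\lambda'|+2$. Denote it by $f(w)$. Then
\[
\Theta(\lambda,\lambda'):=\sum_wf(w)\otimes w=\sum_jg_j\otimes\ell_j,
\]
where the $g_j$ are linearly independent and the $\ell_j$ form a basis of $\Lie(\lambda,\lambda')$.
\end{lemma}
\begin{proof}
Along a face containing $\infty$, the dihedral angle is that of the Euclidean simplex with vertices $x_j$. Project orthogonally to the vectors $q_B$, $B\in\lambda'$. The angle is then the one between the two proper non-empty partial sums of momenta along the words of $w$. These lie in a plane whose metric varies freely.

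Suppose that one block of $\lambda'$ splits into $A,B,C$. The projections of $q_A,q_B,q_C$ form a triangle of arbitrary shape, and $f(ABC)=f(CBA)$ corresponds to the angle opposite $q_B$. The three letters have sum zero and satisfy no other relation. Hence
\[
\Theta=f(ABC)\otimes[[A,B],C]+f(ACB)\otimes[[A,C],B].
\]
Otherwise two blocks split, into $A,B$ and $C,D$. Reversing one of the two words replaces the angle $\theta$ by $\pi-\theta$. Hence $\Theta=f(AB,CD)\otimes\big([A,B]\otimes[C,D]\big)$, and this letter is not constant.
\end{proof}

\subsection{The de Rham side of the coaction}

\begin{prop}\label{relations}
The symbols $s_I(G)$, for $G\in\cG$ and $I\neq\hE$, satisfy {\rm(R0)--(R2)}. These relations generate all polynomial relations between them in the shuffle algebra.
\end{prop}
\begin{proof}
For $|I|=2k$ we have $s_I(G)\in\cL_{k+1}\otimes\dots\otimes\cL_n$. Choose a basis of each $\cL_j$, and order their union compatibly with $j$. Then $s_I(G)$ is a combination of strictly increasing words. These are Lyndon words, and the shuffle algebra is the polynomial algebra on the Lyndon words, by Radford's theorem \cite[Theorem 6.1]{Re}. So all polynomial relations follow from linear ones. By Lemma \ref{letters}(a) we may study these for fixed $k<n$.

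\emph{Step 1: (R0) and (R1) hold.} The first is clear. For the second, separate the first tensor factor:
\[
\sum_as_{\{e,a\}}(G)=\sum_{K\ni e,\ |K|=4}\Big(\sum_{a\in K\setminus\{e\}}f_{\{e,a\}}(G_K)\Big)\otimes s_K(G).
\]
This vanishes by \eqref{anglesum}.

\emph{Step 2: the symbols with $\infty\in I$.} By \eqref{symbol} and Lemma \ref{vertical}, such a symbol depends only on the ordering $w$ of $\lambda$ over $\lambda'$. Denote it by $s(w)$. The characters of its first and last tensor factors determine $\lambda'$ and $\lambda$, so we may fix both. Put $\Theta(\lambda,\lambda')=\sum_ws(w)\otimes w$. The sets $K$ in \eqref{symbol} correspond to the factorizations of $w$ through a partition $\lambda''$ with $|\lambda''|=|\lambda|-2$. Hence
\[
\Theta(\lambda,\lambda')=\sum_{\lambda''}\Theta(\lambda'',\lambda')\circ\Theta(\lambda,\lambda''),
\]
where we concatenate tensors of letters and compose orderings.

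We claim that the smallest subspace of $\Ass(\lambda,\lambda')$ containing the right-hand factors of $\Theta(\lambda,\lambda')$ is $\Lie(\lambda,\lambda')$. The letters of $\Theta(\lambda,\lambda'')$ for different $\lambda''$ have different characters. So, by induction and Lemma \ref{vertical}, that subspace is $\sum_{\lambda''}\Lie(\lambda'',\lambda')\circ\Lie(\lambda,\lambda'')$. This is all of $\Lie(\lambda,\lambda')$, since a product of Lie monomials can be evaluated by first performing two of its brackets.

The linear relations between the $s(w)$ are therefore the annihilator of $\Lie(\lambda,\lambda')$. By Ree's theorem \cite[Theorem 3.1]{Re}, the annihilator of the Lie polynomials is spanned by the shuffles of non-empty words. This gives exactly (R2).

\emph{Step 3: $k\geq1$.} Call a function $h$ on the $2k$-element subsets of $E_G$ \emph{trivial} in the following cases. For $k\geq2$, it is zero. For $k=1$, it has the form $h(\{a,b\})=\kappa_a+\kappa_b$ with $\kappa$ supported on the massless edges. Suppose that $\sum_{G,I}h_G(I)s_I(G)=0$. We show by induction on $n$ that the restriction of each $h_G$ to subsets of $E_G$ is trivial. Subtracting multiples of (R1) then leaves a relation covered by Step 2.

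For $n=2$ this is Lemma \ref{letters}(b). Let $n\geq3$, and fix $G$ and $K\subset E_G$ with $|K|=2n-2$. By the same lemma there is a linear form on $\cL_n$ equal to $1$ on $f_K(G)$ and to $0$ on all other letters. Applying it to the last tensor factor gives
\[
\sum_{I\subset K}h_G(I)s_I(G_K)=0 .
\]
So $h_G$ is trivial on $K$: directly if $k=n-1$, and by induction otherwise. For $k\geq2$ this finishes the argument, since each $I\subset E_G$ lies in some $K$.

For $k=1$, it shows that $h_G$ is trivial on every four-element subset of $E_G$. Put
\[
\kappa_e=\tfrac12\big(h_G(\{e,a\})+h_G(\{e,b\})-h_G(\{a,b\})\big).
\]
Changing one of $a,b$ at a time, we see that this is independent of $a$ and $b$. It vanishes if $e$ is massive, and $h_G(\{a,b\})=\kappa_a+\kappa_b$, as required.

\emph{Step 4: $k=0$.} The case $n=1$ is Lemma \ref{letters}(a). Let $n\geq2$ and suppose that $\sum_Gh_Gs_\emptyset(G)=0$ with $h_G\in\Q$. We have
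\[
s_\emptyset(G)=\sum_{|I|=2}f_\emptyset(G_I)\otimes s_I(G).
\]
Fix $G$ and a pair $I\subset E_G$, and take the coefficient of the basis element $f_\emptyset(G_I)$ in the first factor. By Step 3, $h_G$ times the indicator function of $I$ is trivial. The trivial functions form a space of dimension $v_G\leq N$, while these indicators span a space of dimension $\binom N2$. So $h_G=0$ unless $N=v_G=3$.

Different massless triangles have their second tensor factors in different eigenspaces. Their symbols are non-zero: opposite dihedral angles of an ideal tetrahedron are equal, so the coefficient of each bubble is a non-zero vertical letter. Hence all $h_G$ vanish.
\end{proof}

\subsection{The motivic side and the Galois group}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We claim that
\[
\Delta_1\Jm_G=\sum_{|\hE\setminus K|=2}\Jm_{G_K}\otimes f_K(G).
\]
This is clear for $n=1$. For $n\geq2$, both sides lie in $\cR_{n-1}\otimes\cA'_1$, and they give the same differential form by (H2) and \eqref{schlafli}. They are equal by Proposition \ref{rigid}. Iterating, we obtain
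\begin{equation}\label{iterated}
(1\otimes\sym)\Delta\Jm_G=\sum_I\Jm_{G_I}\otimes s_I(G).
\end{equation}
Since $\sym$ is injective on $\cB$, the span $\mathcal J$ of $1$ and the $\Jm_G$ is a subcomodule of $\cP$. The term $I=\emptyset$ and Proposition \ref{relations} show that these elements, without the massless tadpole, form a basis of $\mathcal J$.

If $G_I$ is not a tadpole, it occurs only once in \eqref{iterated}. So $s_I(G)$ is the symbol of a matrix coefficient of $\mathcal J$. If $I=\{e,\infty\}$ and $N\geq3$, then $s_I(G)$ is unchanged when we replace $G$ by the graph with the same vertices and all masses zero. Relation (R1) then expresses it through symbols of the previous kind.

Thus each $s_I(G)$ is the symbol of a unique $c_I(G)\in\cB$, and \eqref{coaction} follows from \eqref{iterated}. Moreover, the $c_I(G)$ span the space of matrix coefficients of $\mathcal J$.

(ii) The $c_I(G)$ satisfy (R0)--(R2) because their symbols do and $\sym$ is injective on $\cB$. Any polynomial relation between them also holds for their symbols, so it follows from (R0)--(R2) by Proposition \ref{relations}. Let $U$ be the image of $\cU$ in $GL(\mathcal J)$. Then $\mathcal O(U)\subset\cA$ is generated by the $c_I(G)$, and the description of $U$ follows.

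(iii) We have just seen that $\sym$ is injective on $\mathcal O(U)$. Its image consists of tensors in the $\cL_n$, whereas the symbol of a constant element is a tensor in constants. By Lemma \ref{letters}(a), $\mathcal O(U)$ contains no non-zero constant element of positive degree. The constant elements of $\cA$ are the $\cU^\mon$-invariants. So the normal subgroup $\cU^\mon$ surjects onto $U$, and (H3) gives the density.

It remains to count generators and relations. There are $M$ massive tadpoles and $(2^{F-1}-1)\binom{M+2}2$ bubbles. For $N\geq3$, the set $E$ has $2^{N-1}$ even subsets, one of which is $\hE$ when $N$ is even. The $v_G$ relations (R1) are independent modulo the generators with $\infty\in I$.

For those generators, fix $\lambda$ with an odd number $N\geq3$ of blocks. We have $\dim\Lie(\lambda,\lambda')=\prod_j(k_j-1)!$, where the $k_j$ are the lengths of the words. The sum over $\lambda'\neq\lambda$ with $|\lambda'|$ odd counts the non-identity permutations of $N$ objects with an odd number of cycles. There are $N!/2-1$ of them.
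\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The coefficients $u_\emptyset(G)$ are constrained only by (R0), so $U$ contains all translations of the amplitudes. By Theorem \ref{main}(iii) and \eqref{closure}, a polynomial relation between the $J_G$ remains true after every translation. It is therefore zero.

(b) The elements $c_I(G_K)$, for $I\subsetneq K\subset E$, occur in none of the relations. So the conjugates of $\Jm_G$ span the same space as the $\Jm_{G_K}$, and the matrix entries are unconstrained. The number of pairs of even subsets $I\subset K$ is $(3^N+3)/4$, and $2^{N-1}$ of them have $I=K$.

(c) A multiple polylogarithm of depth $k$ is a regularized iterated integral $\mathrm I(0;a_1,\dots,a_l;a_{l+1})$ in which $k$ of $a_1,\dots,a_l$ are non-zero. Its differential is
\[
\sum_{j=1}^l\mathrm I(0;a_1,\dots,\widehat{a_j},\dots,a_l;a_{l+1})\,\big(d\log(a_{j+1}-a_j)-d\log(a_j-a_{j-1})\big),
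\]
with $a_0=0$ and $d\log0=0$ \cite{Go2}. Filter this differential system by depth. On a graded piece the connection is built from the operators which shorten one string of zeros, and these commute. So the monodromy is abelian on each of the $k+1$ graded pieces.

Suppose that $J_G$ is a polynomial in such functions of depth at most $k$. Choose a connected $S'$, \'etale over $S$, on which the arguments, the coefficients and the differential systems are regular. The $(k+1)$st term of the lower central series of $[\pi_1(S'),\pi_1(S')]$ then fixes $J_G$. The image of $\pi_1(S')$ has finite index in the monodromy group, so it is Zariski dense in the group of (b).

The derived Lie algebra of that group is spanned by the matrix units $e_{I,K}$ with $|K\setminus I|\geq4$. The central element $e_{\emptyset,E}$ is an iterated bracket of $\lfloor N/4\rfloor$ of them, and it translates $J_G$ by a non-zero constant. Hence $k\geq\lfloor N/4\rfloor$.

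(d) Choose units $g_1,\dots,g_l$ forming a basis of $\bigoplus\cL_n$. Symbols commute with specialization. So $\mathcal O(U)$ injects into the Hopf algebra of any point where the values of the $g_j$ are multiplicatively independent, and the Galois group at such a point is $U\rtimes\mathbb G_m$.

By Zariski's theorem, the fundamental group of a general line section of $S_0$ surjects onto $\pi_1(S_0)$. The inverse image of that section in $S$ is therefore a connected curve, on which the $g_j$ remain independent modulo constants. On such a curve, the algebraic points at which their values are multiplicatively dependent have bounded height \cite[Theorem 1]{BMZ}.
\end{proof}

\subsection{Boxes, triangles and the other periods of a graph}

Let $G$ be a box with non-vanishing masses. For $K=E\setminus\{j,k\}$, the letter \eqref{letter} is the function $f_{j,k}$ of \cite{T}, up to sign and the choice of a square root. So \eqref{coaction} recovers \cite[Theorem 1]{T}, apart from the numerical constant in the prefactor. Theorem \ref{main}(ii) adds that the thirteen de Rham periods of the box are algebraically independent.

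For an arbitrary box, the middle term $\Delta_1\Jm_G$ has tensor rank $6-v_G$. For a triangle whose non-zero masses are distinct, it has rank $5-v_G$. Indeed, the six letters span a space of that dimension, the non-zero left factors are independent, and the letter of a massless tadpole face is a combination of the others by (R1). The unipotent Galois groups of these amplitudes are thus Heisenberg groups of dimensions $13-2v_G$ and $11-2v_G$.

For the massless triangle, let $\theta_j$ be the angle opposite $q_j$ in the triangle of momenta. Then
\[
\Delta_1\Jm_G=2\log^{\mathfrak m}\frac{q_1^2}{q_3^2}\otimes\log^{\mathfrak{dr}}e^{2i\theta_1}+2\log^{\mathfrak m}\frac{q_2^2}{q_3^2}\otimes\log^{\mathfrak{dr}}e^{2i\theta_2}.
\]
This supplies the coefficients left open in \cite[Theorem 2]{T}. The tensor has rank two, so it cannot be written as the single product displayed in the preprint version of that theorem.

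Brown considers all motivic periods $[mot_G,\sigma_G,w]$. They include the convergent integrals with numerators, or with higher powers of the Symanzik polynomials. They do not enlarge the group.

\begin{prop}
Let $G\in\cG$ have $N\geq3$. Then $[mot_G,\sigma_G,w]\in\mathcal J$ for every $w\in\omega(mot_G)$.
\end{prop}
\begin{proof}
For a triangle, $mot_G$ has rank $7-v_G$ \cite[Lemmas 5 and 7]{T}. If its non-zero masses are distinct, the conjugates of $\Jm_G$ already span a space of that dimension. The case of repeated masses follows by specialization.

In general we use the face maps \cite[Definition 1]{T}. They identify the periods of a stratum, taken over the corresponding face of $\sigma_G$, with periods of $mot_G$. In the spectral sequence of Lemma \ref{graded}, the terms of total degree $N-1$ are the groups $H^j$ of the strata of dimension $j$. In weights at least $4$ they are spanned by the integrands of quotient graphs. These classes give the amplitudes of those graphs.

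A class of weight at most $2$ has $j\leq2$. If $j>0$, it lies on a stratum $X_I$ with $|I|\leq3$. It lifts to the cohomology of $X_I$ relative to its boundary, since that boundary is affine of dimension $j-1$. So it comes from a triangle quotient of $G$. Finally, the classes of weight $0$ give rational numbers.
\end{proof}

\section{Special kinematics: proof of Theorem \ref{special}}

On a special family the characters $\chi_G$ need not be independent. We use complex conjugation in their place.

\subsection{The real Frobenius}

Let $S$, $z_0$ and the $G_j$ be as in Theorem \ref{special}. Every face of positive dimension of a non-degenerate hyperbolic simplex spans a Lorentzian subspace. So the principal minors of $Y_{\hE}$ of size at least two are non-zero at $z_0$. Replace $S$ by a real \'etale neighborhood of $z_0$ on which these minors and the non-zero masses are units, and on which the $|\delta_{G_I}|^{1/2}$ are defined. The construction of $V_G$ and $\Jm_G$, and Lemma \ref{graded}, use nothing more.

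Let $V=\bigoplus_jV_{G_j}$, an object of $\MT(S_{\overline\Q})$, and let $\sigma$ be the sum of the chains of integration. Let $\fn\subset\fu\subset\operatorname{End}\omega(V)$ be the graded Lie algebras of the images of $\cU^\mon$ and $\cU$. Write $\omega(V)=\omega_0\oplus\omega_{>0}$, and put
\[
H=\{[V,\sigma,w]:w\in\omega_{>0}\}\subset\cP .
\]
This is a finite-dimensional graded space which contains the $\Jm_{G_j}$.

\begin{lemma}\label{frobenius}
We have $\fu=\fu^+\oplus\fu^-$ and $\fn=\fn^+\oplus\fn^-$, where the superscripts $+$ and $-$ denote the intersections with $\operatorname{End}(\omega_{>0})$ and $\Hom(\omega_{>0},\omega_0)$. The space $H$ contains no non-zero $\cU$-invariant element.
\end{lemma}
\begin{proof}
Pulling back a variation by complex conjugation on $S(\Cc)$, and conjugating its Hodge filtration, defines a tensor auto-equivalence $W\mapsto\overline W$ of $\MT(S_{\overline\Q})$. It preserves the constant objects. It also preserves the functor $\gr^W$ of the Betti fiber at the real point $z_0$, which we identify with $\omega$. It therefore induces an automorphism of $\cU$ which preserves $\cU^\mon$.

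Since $V$ comes from real varieties, the real Frobenius $F_\infty$ gives an isomorphism $V\cong\overline V$. Hence its action on $\omega(V)$ normalizes $\fu$ and $\fn$. It acts by $+1$ on $\Q(0)$ and by $-1$ on $\Q(-1)$. On $\chi_{G_I}(-k)$ with $k>0$, it acts by $(-1)^k\operatorname{sign}\delta_{G_I}$, which equals $-1$ by \eqref{sign}. By Lemma \ref{graded}, $F_\infty$ is therefore $+1$ on $\omega_0$ and $-1$ on the whole of $\omega_{>0}$. The eigenspaces of conjugation by this involution give the stated decompositions.

The class $\sigma$ is fixed by $F_\infty$, and the Hodge splitting is defined over $\R$. For $k>0$, the same computation shows that $\omega_k$ lies in $i^{k-1}$ times the real de Rham cohomology. So the period at $z_0$ of an element of $H\cap\cP_k$ lies in $i^{k-1}\R$. It cannot be a non-zero rational multiple of $(2\pi i)^k$, and (H1) gives the last assertion.
\end{proof}

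\subsection{Translations in the Galois group}

The algebra $\fu^+$ preserves $H$. An element $\tau\in\fu^-$ maps $H$ to $\Q$, and $\exp\tau$ acts on $H$ by the translation $\xi\mapsto\xi+\tau\xi$.

\begin{proof}[Proof of Theorem \ref{special}]
(i) Let $H'\subset H$ be the subspace killed by $\fu^-$. Since $[\fu^+,\fu^-]\subset\fu^-$, it is stable under $\fu^+$, and so under $\fu$. If it were non-zero, it would contain a non-zero invariant, because $\fu$ acts nilpotently. This contradicts Lemma \ref{frobenius}. Hence
\begin{equation}\label{onto}
\fu^-\longrightarrow H^\vee\quad\text{is surjective.}
\end{equation}
So linearly independent elements of $H$ can be translated independently. A polynomial relation between them remains true after every translation, and is therefore zero.

(ii) Suppose that $\xi\in H$ is killed by $\fn^-$. Let $\nu\in\fn^+$ and $\tau\in\fu^-$. As $\fn$ is an ideal, $[\tau,\nu]$ lies in $\fn^-$. Since $\tau\xi\in\Q$, we obtain
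\[
\tau(\nu\xi)=[\tau,\nu]\xi+\nu(\tau\xi)=0 .
\]
Thus $\nu\xi\in H'=0$. So $\xi$ is killed by $\fn$, and $\per\xi$ is constant by \eqref{closure}. Under the hypothesis of (ii), it follows that $\fn^-$ realizes all translations of the $\Jm_{G_j}$. By \eqref{closure}, a polynomial relation over $\Cc(S)$ between the $J_{G_j}$ remains true after these translations, so it is zero.

(iii) Here $V=mot'_G$. The space $\omega_0$ has rank one and $\sigma$ is non-zero on it, so \eqref{onto} is an isomorphism. The space $\omega_1$ has a basis given by the face maps from the six bubbles \cite[\S3.1]{T}. The corresponding motivic periods are real logarithms, equal to twice the edge lengths. Motivic logarithms satisfy the same linear relations as their periods. Also $\Jm_G\neq0$, since $\Vol\Sigma_G>0$. Hence $\dim\fu^-=\dim H=1+a$.

The matrix coefficients from $\omega_2$ to $\omega_1$ in this basis are the six letters $e^{2i\theta}$. This holds on a dense open set of kinematics by \eqref{coaction}, and hence wherever the principal minors of $Y_E$ are non-zero. The space $\fu^+\subset\Hom(\omega_2,\omega_1)$ is dual to their span in $\Cc^\times\otimes\Q$, which has dimension $b$.
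\end{proof}

\begin{rmk}
The Euclidean hypothesis cannot be removed from Theorem \ref{special}. Consider the triangle with three equal masses $m$ and with $q_1^2=q_2^2=0$, and put $q_3^2=4m^2\sinh^2(\ell/2)$. Expanding in $q_3^2$ gives the classical formula
\[
I_G=\int_{\sigma_G}\frac{d\alpha_1d\alpha_2}{m^2+q_3^2\alpha_1\alpha_2}=\frac1{m^2}\sum_{k\geq0}\frac{k!^2}{(2k+2)!}\left(-\frac{q_3^2}{m^2}\right)^k=\frac{\ell^2}{2q_3^2}.
\]
Here $\gamma_{\lambda_G}=-(q_3^2/2)^2$, so $J_G=\pm\ell^2$. The bubble $G'$ with momentum $q_3$ has $J_{G'}=2\ell$. These two functions are linearly independent modulo constants, and yet $4J_G=\pm J_{G'}^2$.
\end{rmk}

\begin{rmk}
Three questions are not settled here. For light-like legs the preceding example shows that non-linear relations occur, and we have not classified them. At special Euclidean kinematics in dimension $d\geq6$, our argument controls the translations $\fu^-$ but does not describe $\fu^+$. Finally, the statements at algebraic points concern motivic periods. To deduce the algebraic independence of the numerical values one would need the period conjecture. The statements about functions, Corollary \ref{cor}(a) and Theorem \ref{special}(ii), are unconditional.
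\end{rmk}

\end{document}
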